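\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Outlier eigenvectors of spiked Information-Plus-Noise matrices
by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of Capitaine's theorem on
the outlier eigenvectors of spiked Information-Plus-Noise matrices. A Gronwall
estimate shows that a linearization of the model stays invertible while the
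noise is switched on. This locates the outliers of the model and of its finite
rank perturbations, and first order perturbation theory then gives the
eigenvectors. No earlier result on the location of the eigenvalues is assumed.
\end{abstract}

\section{Introduction}

The subject of this note is the Information-Plus-Noise matrix
\[
M_N=\Sigma_N\Sigma_N^*,\qquad \Sigma_N=\sigma\frac{X_N}{\sqrt N}+A_N,
\]
under the following hypotheses, taken from \cite{Cap17}.
\begin{itemize}
\item $\sigma>0$ is fixed, $n=n(N)\le N$ and $n/N\to c\in(0,1]$.
\item $X_N$ is the upper left $n\times N$ corner of an infinite array
$(X_{ij})$. The real and imaginary parts of its entries are independent and
centered, with variance $1/2$, and
\begin{equation}\label{third}
\sup_{i,j}\E|X_{ij}|^3<\infty .
\end{equation}
Moreover, for some constant $K$ and some random variable $Z$ with
$\E|Z|^4<\infty$,
\begin{equation}\label{dom}
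\frac1{n_1n_2}\sum_{i\le n_1,\,j\le n_2}\PP(|X_{ij}|>x)\le K\,\PP(|Z|>x)
\end{equation}
as soon as $x,n_1,n_2$ are large enough.
\item $A_N$ is a deterministic $n\times N$ matrix, and the empirical spectral
measure of $A_NA_N^*$ converges weakly to a compactly supported probability
measure $\nu$. The matrix $A_NA_N^*$ has eigenvalues
$\alpha_1(N),\dots,\alpha_J(N)$ of fixed multiplicities $k_1,\dots,k_J$, which
converge to spikes $\theta_1>\dots>\theta_J\ge0$ outside $\supp\nu$. The
distance from its other eigenvalues to $\supp\nu$ tends to zero uniformly.
\end{itemize}
Let $P_l$ be the orthogonal projection onto $\ker(\alpha_l(N)I_n-A_NA_N^*)$.
The eigenvalues of an $n\times n$ Hermitian matrix are written
$\lambda_1\ge\dots\ge\lambda_n$, with $\lambda_0=+\infty$ and
$\lambda_{n+1}=-\infty$. The Stieltjes transform of $\nu$ is
$g_\nu(z)=\int(z-x)^{-1}d\nu(x)$, and likewise for other measures.

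For identically distributed entries, Dozier and Silverstein \cite{DS} proved
that the empirical spectral measure of $M_N$ converges weakly, almost surely, to
a probability measure $\mu$ depending only on $\sigma,\nu,c$. For real
$x\notin\supp\mu$ and $w\notin\supp\nu$, set
\begin{gather*}
\omega(x)=x\bigl(1-\sigma^2cg_\mu(x)\bigr)^2
 -\sigma^2(1-c)\bigl(1-\sigma^2cg_\mu(x)\bigr),\\
b(w)=1+\sigma^2cg_\nu(w),\qquad \Phi(w)=w\,b(w)^2+\sigma^2(1-c)\,b(w),\\
\cE=\{w\in\R\setminus\supp\nu:\ \Phi'(w)>0,\ b(w)>0\}.
\end{gather*}
The set $\cE$ is open and contains all large $w$.

The absence of eigenvalues in the gaps of the spectrum was studied in
\cite{BS12}. Exact separation was proved in \cite{LV} for Gaussian noise and in
\cite{Cap14} for more general noise: a spike $\theta_j\in\cE$ creates $k_j$
outliers near $\Phi(\theta_j)$. Outlier eigenvectors were described in
\cite{Paul} for sample covariance matrices and in \cite{BGN} for signals of
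finite rank. For the present model, the result is due to Capitaine.

\begin{theorem}[\cite{Cap17}]\label{main}
Let $\theta_j\in\cE$ and $\rho=\Phi(\theta_j)$. Let $m+1,\dots,m+k_j$ be the
descending ranks of $\alpha_j(N)$ in the spectrum of $A_NA_N^*$, where $m$ may
depend on $N$. Almost surely, the eigenvalues
$\lambda_{m+1}(M_N),\dots,\lambda_{m+k_j}(M_N)$ converge to $\rho$ and separate
from the rest of the spectrum, and every choice of unit vectors $\xi=\xi_N$ in
the span of their eigenvectors satisfies
\begin{itemize}
\item[(i)] $\|P_j\xi\|_2^2\to\tau(\theta_j)$, where
\begin{equation}\label{tau}
\tau(\theta_j)=\frac{\Phi'(\theta_j)}{1+\sigma^2cg_\nu(\theta_j)}
=\frac{1-\sigma^2cg_\mu(\rho)}{\omega'(\rho)};
\end{equation}
\item[(ii)] $\|P_l\xi\|_2\to0$ for every $l\ne j$.
\end{itemize}
\end{theorem}

The proof in \cite{Cap17} reduces the problem to Gaussian entries, estimates the
mean resolvent entries, inverts a Stieltjes transform and finally splits the
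multiple spikes. It also needs the location of the outliers, which it obtains in
this generality by adapting \cite{Cap14} and the strong convergence theorem of
\cite{BC}. Here both the eigenvalues and the eigenvectors come from one counting
statement, which we prove directly. The only probabilistic theorem we quote for
it is the bounded differences inequality. The result of \cite{DS} serves only to
define $\mu$ and to check the second equality in \eqref{tau}.

Several ideas are borrowed. Proving exact separation by deforming the noise goes
back to \cite{BS99}; see also \cite{Cap14}. Our deformation is the one used for
band rigidity by Alt, Erd\H{o}s, Kr\"uger and Schr\"oder \cite{AEKS}, who rely
on a local law to keep the gap open. It is a characteristic curve, as in
\cite{vSW} and in the recent work \cite{HX} on the support of Dyson Brownian
motion. Traces of high powers of a resolvent are differentiated along an
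interpolation in \cite{BBvH,BvH}, to compare a random matrix with a free or a
Gaussian model. In \cite[Section~2.3]{BCSvH}, the overlap of a top eigenvector
is deduced from the top eigenvalue of a perturbed matrix, and Step~B below is a
version of this device for interior and multiple outliers. The approximate
integration by parts is that of \cite{KKP}. The simplification comes from
Lemma~\ref{gronwall}: along the characteristic, the traces of high powers obey a
closed differential inequality, whose only input is a crude estimate of two
partial traces at the scale $N^{-1/10}$.

Section~\ref{sketch} states two propositions, which are proved in
Sections~\ref{sinertia} and~\ref{ssep}. Section~\ref{smain} deduces the theorem.
The Appendix contains a truncation lemma and a lemma of linear algebra.

\section{Sketch of the proof}\label{sketch}

Throughout, $N$ is large, $\|\cdot\|$ is the operator norm, $C$ denotes
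constants independent of $N$, and
\[
\eta=N^{-1/10}.
\]
By Lemma~\ref{trunc}, $\sigma X_N/\sqrt N$ differs by $o(1)$ in norm, almost
surely, from a matrix $Y$ with independent centered entries such that
\begin{equation}\label{mom}
|Y_{ij}|\le C\eta,\qquad
\Bigl|\E|Y_{ij}|^2-\frac{\sigma^2}N\Bigr|+|\E Y_{ij}^2|+\E|Y_{ij}|^3
\le \frac{C\eta^4}N .
\end{equation}
Write matrices of size $n+N$ in blocks of sizes $n$ and $N$, and put
\[
W=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
\cS[B]=\frac{\sigma^2}N
\begin{pmatrix}(\Tr B_{22})I_n&0\\0&(\Tr B_{11})I_N\end{pmatrix}.
\]

\noindent{\bf Step A.} We add the noise $W$ to a deterministic matrix without
letting an eigenvalue cross zero. The term $s^2T$ below compensates for the mean
effect of $sW$ on the resolvent.

\begin{proposition}\label{inertia}
Let $K_0$ be a deterministic invertible Hermitian matrix of size $n+N$, and set
$R=K_0^{-1}$ and $T=\cS[R]$. Assume that $\|R\|\le C$ and that
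\begin{equation}\label{stab}
\|D\|\le C\,\bigl\|D-s^2\cS[RDR]\bigr\|
\end{equation}
for all $s\in[0,1]$ and all $D=\diag(d_1I_n,d_2I_N)$ with $d_1,d_2\in\C$. Then,
almost surely for all large $N$, the matrices
\[
K_s=K_0+s^2T-sW,\qquad 0\le s\le1,
\]
are all invertible. In particular, $K_0$ and $K_1$ have the same number of
negative eigenvalues.
\end{proposition}

For a suitable $K_0$, condition \eqref{stab} follows from $w\in\cE$. A Schur
complement then gives exact separation, with a finite rank perturbation allowed.

\begin{proposition}\label{sep}
Fix $l\in\{1,\dots,J\}$, $t\in\R$, and $w\in\cE$ different from all the numbers
$\theta_i+t\delta_{il}$. Let $m_N$ be the number of eigenvalues of
$A_NA_N^*+tP_l$ greater than $w$. Almost surely,
\[
\limsup_{N}\lambda_{m_N+1}\bigl(M_N+tb(w)P_l\bigr)\le\Phi(w)
\le\liminf_{N}\lambda_{m_N}\bigl(M_N+tb(w)P_l\bigr).
\]
\end{proposition}

\noindent{\bf Step B.} Adding $tP_j$ to $A_NA_N^*$ moves the spike by $t$. By
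Proposition~\ref{sep}, adding $tb(\theta_j)P_j$ to $M_N$ therefore moves each of
the $k_j$ outliers by about $t\Phi'(\theta_j)$. But the velocity of an
eigenvalue in the direction $P_j$ is $\|P_j\xi\|_2^2$. The ratio of these two
displacements is $\tau(\theta_j)$.

\section{Proof of Proposition \ref{inertia}}\label{sinertia}

Let $G=(K_s-\ii\eta)^{-1}$ and $|G|=(K_s^2+\eta^2)^{-1/2}$, so that
$\|G\|\le\eta^{-1}$. A \emph{word of length $k$} is a product $F=G_1\cdots G_k$
with each $G_a\in\{G,G^*\}$. It is a function of $K_s$, of modulus $|G|^k$. We
fix an integer $p\ge1$, on which the constants may depend. All estimates are
uniform in $s\in[0,1]$.

\subsection{Integration by parts}

For a word $F=G_1\cdots G_k$ and a deterministic matrix $B$, let
\[
\Delta(F,B)=\E\Tr(WFB)
-s\sum_{a=1}^k\E\Tr\bigl(\cS[G_1\cdots G_a]\,G_a\cdots G_kB\bigr).
\]

\begin{lemma}\label{ibp}
{\rm(a)} $|\Delta(G,B)|\le CN\eta\|B\|$.

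\noindent{\rm(b)} If $F$ has length $2p+1$, then
$|\Delta(F,I)|\le C\eta\,\E\Tr|G|^{2p}$.
\end{lemma}

\begin{proof}
Let $i,j$ be indices in different blocks. Condition on all the entries of $W$
other than $\zeta=W_{ij}$ and $\bar\zeta=W_{ji}$, and consider
$h(\zeta)=(FB)_{ji}$ on the disc $|\zeta|\le C\eta$. Taylor's formula gives
\[
\E[\zeta h(\zeta)]=\E[\zeta^2]\,\partial h(0)+\E|\zeta|^2\,\bar\partial h(0)
+O\bigl(\E|\zeta|^3\sup|\nabla^2h|\bigr),
\]
and $\bar\partial h(0)=\E\bar\partial h(\zeta)+O(N^{-1/2}\sup|\nabla^2h|)$.
Hence, by \eqref{mom},
\begin{equation}\label{stein}
\Bigl|\E[\zeta h(\zeta)]-\frac{\sigma^2}N\E\bar\partial h(\zeta)\Bigr|
\le\frac{C\eta^4}N\sup\bigl(|\nabla h|+|\nabla^2h|\bigr).
\end{equation}
We have $\partial G_a=sG_ae_ie_j^*G_a$ and $\bar\partial G_a=sG_ae_je_i^*G_a$,
so
\[
\bar\partial h=s\sum_{a=1}^k(G_1\cdots G_a)_{jj}\,(G_a\cdots G_kB)_{ii}.
\]
Thus $\Delta(F,B)$ is the sum, over the $2nN$ pairs $(i,j)$, of the expectations
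of the differences estimated in \eqref{stein}. When $F=G$, the supremum is at
most $C\eta^{-3}\|B\|$, which proves (a).

For (b), let $d=(|G|^{2p})_{ii}+(|G|^{2p})_{jj}$. We claim that for any word $F$
of length $k\ge2p$, any $x,y\in\{i,j\}$ and $\ell=1,2$,
\begin{equation}\label{deriv}
|\nabla^\ell F_{xy}|\le C\eta^{2p-k-\ell}\,d .
\end{equation}
Indeed, a derivative of order $\ell$ is a sum of boundedly many products of
entries of words. In each product the indices belong to $\{i,j\}$ and the
lengths add up to $L=k+\ell$. If $F'$ is a word of length $k'\le L$, the
Cauchy--Schwarz and Jensen inequalities in an eigenbasis of $K_s$ give
\[
|F'_{xy}|\le\bigl((|G|^{k'})_{xx}(|G|^{k'})_{yy}\bigr)^{1/2}
\le\bigl((|G|^{L})_{ii}+(|G|^{L})_{jj}\bigr)^{k'/L}.
\]
Each product is therefore at most
$(|G|^L)_{ii}+(|G|^L)_{jj}\le\eta^{2p-L}d$, as claimed.

Applied to the word $(GG^*)^p$, \eqref{deriv} gives $|\nabla\log d|\le C/\eta$.
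So $d$ varies by at most a constant factor on the disc. Applied with $k=2p+1$,
\eqref{deriv} now bounds the right side of \eqref{stein} by $C\eta N^{-1}d$,
with $d$ evaluated at the actual value of $W_{ij}$. The sum of $d$ over all
pairs is at most $2N\Tr|G|^{2p}$, and (b) follows.
\end{proof}

\subsection{The two partial traces}

\begin{lemma}\label{avg}
$\PP\bigl(\|\cS[G]-T\|>C\eta\bigr)\le C\exp(-N^{2/5}/C)$.
\end{lemma}

\begin{proof}
The bounded differences inequality \cite{McD} states that if a real function $f$
of $N$ independent variables changes by at most $\beta$ when one variable is
changed, then $\PP(|f-\E f|>x)\le2\exp(-2x^2/(N\beta^2))$. Changing one column
of $Y$ changes $G$ by a matrix of rank at most $2$ and norm at most $2/\eta$. So
we may take $\beta=4\sigma^2/(N\eta)$ for the real and imaginary parts of the
two scalars in $\cS[G]$. Since $N\eta^6=N^{2/5}$,
\begin{equation}\label{conc}
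\PP\bigl(\|\cS[G]-\cS[\E G]\|>\eta^2\bigr)\le C\exp(-N^{2/5}/C).
\end{equation}

It remains to show that $D=\cS[\E G]-T$ is $O(\eta)$. Taking the expectation of
$(K_s-\ii\eta)G=I$, we find
\begin{equation}\label{master}
(K_0-\ii\eta-s^2D)\,\E G=I+H,\qquad H=s\,\E[WG]-s^2\cS[\E G]\,\E G .
\end{equation}
By Lemma~\ref{ibp}(a) and \eqref{conc}, $|\Tr(HB)|\le CN\eta\|B\|$ for every
$B$. Hence $\|\cS[BH]\|\le C\eta\|B\|$.

Suppose that $\|D\|\le\epsilon_0$, a small constant. The Neumann series gives
\[
(K_0-\ii\eta-s^2D)^{-1}=R+s^2RDR+O(\eta+\|D\|^2).
\]
Multiply \eqref{master} by this inverse and apply $\cS$. We obtain
\[
D=s^2\cS[RDR]+O(\eta+\|D\|^2),
\]
so $\|D\|\le C(\eta+\|D\|^2)$ by \eqref{stab}. After decreasing $\epsilon_0$,
this shows that $\|D\|\le\epsilon_0$ implies $\|D\|\le2C\eta<\epsilon_0$. Now
$D$ is continuous in $s$ and is $O(\eta)$ at $s=0$. Therefore $\|D\|\le2C\eta$
on all of $[0,1]$.
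\end{proof}

\subsection{High powers of the resolvent}

\begin{lemma}\label{gronwall}
$\E\Tr|G|^{2p}\le CN$.
\end{lemma}

\begin{proof}
Let $\varphi(s)=\E\Tr(K_s^2+\eta^2)^{-p}$, and write
$F=G(GG^*)^p=G_1\cdots G_{2p+1}$. Since $\partial_sK_s=2sT-W$ and
$2K_s(K_s^2+\eta^2)^{-1}=G+G^*$,
\[
\varphi'(s)=2p\,\Re\,\E\Tr\bigl((W-2sT)F\bigr).
\]
Apply Lemma~\ref{ibp}(b), and use the symmetry $\Tr(\cS[B]B')=\Tr(B\,\cS[B'])$
in the term $a=2p+1$. This gives
$\varphi'=2ps\,\Re\,\E(\Xi_1+\Xi_2)+O(\eta\varphi)$, where
\begin{align*}
\Xi_1&=\Tr\bigl((\cS[G_1]+\cS[G_{2p+1}]-2T)F\bigr),\\
\Xi_2&=\sum_{a=2}^{2p}\Tr\bigl(\cS[G_1\cdots G_a]\,G_a\cdots G_{2p+1}\bigr).
\end{align*}

Consider the event $\|\cS[G]-T\|\le C\eta$ of Lemma~\ref{avg}. As $T$ is real,
the same bound holds there for $G^*$. Hence
\[
|\Xi_1|\le C\eta\Tr|G|^{2p+1}\le C\Tr|G|^{2p}.
\]
On the same event, again because $T$ is real,
\[
\frac1N\Tr|G|^2=\frac{\Im\Tr G}{N\eta}\le C .
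\]
The function $a\mapsto\log\Tr|G|^a$ is convex by H\"older's inequality, so
\[
|\Xi_2|\le\frac{\sigma^2}N\sum_{a=2}^{2p}\Tr|G|^a\,\Tr|G|^{2p+2-a}
\le\frac CN\Tr|G|^2\,\Tr|G|^{2p}\le C\Tr|G|^{2p}.
\]
Off this event, $\Xi_1$ and $\Xi_2$ are bounded by a fixed power of $N$, so they
contribute $o(1)$ to the expectation. Thus $\varphi'\le C(\varphi+1)$. Since
$\varphi(0)\le2N\|R\|^{2p}$, Gronwall's lemma concludes.
\end{proof}

We can now finish the proof of Proposition~\ref{inertia}. Take $p=25$. If $K_s$
has an eigenvalue in $[-\eta,\eta]$, then
$\Tr|G|^{2p}\ge(2\eta^2)^{-25}=2^{-25}N^5$. By Lemma~\ref{gronwall}, this has
probability $O(N^{-4})$. By a union bound and the Borel--Cantelli lemma, almost
surely for all large $N$, it happens for no $s\in N^{-2}\mathbb Z\cap[0,1]$.
Finally $\|\partial_sK_s\|\le CN\eta$ by \eqref{mom}, so between consecutive
points of this grid the eigenvalues move by at most $C\eta/N<\eta$. None of them
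reaches zero. \qed

\section{Proof of Proposition \ref{sep}}\label{ssep}

Write $A=A_N$, $b=b(w)$ and $Q=(wI_n-AA^*-tP_l)^{-1}$. The assumption on $w$
makes $\|Q\|$ bounded. We apply Proposition~\ref{inertia} to
\[
K_0=\begin{pmatrix}wI_n-tP_l&-A\\-A^*&I_N\end{pmatrix},\qquad
R=\begin{pmatrix}Q&QA\\A^*Q&I_N+A^*QA\end{pmatrix}.
\]
Then $\|R\|$ is bounded. The Schur complement of the block $I_N$ in $K_0$ is
$Q^{-1}$, so $K_0$ has exactly $m_N$ negative eigenvalues.

Let us check \eqref{stab}. Up to $k_l$ bounded exceptions, the eigenvalues of
$R_{11}$, $R_{12}R_{21}$ and $R_{22}$ are respectively
\[
\frac1{w-x},\qquad\frac x{(w-x)^2},\qquad\frac w{w-x},
\]
where $x$ runs over the spectrum of $AA^*$, and $R_{22}$ has $N-n$ further
eigenvalues equal to $1$. Set
\[
\gamma=\sigma^2c\int\frac{d\nu(x)}{(w-x)^2}=-b'(w),\qquad
\kappa=w^2\gamma+\sigma^2(1-c),\qquad a=1-b+w\gamma .
\]
Multiplied by $\sigma^2/N$, the traces of $R_{11}^2$, $R_{22}^2$ and
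$R_{12}R_{21}$ converge to $\gamma$, $\kappa$ and $a$. In the coordinates
$(d_1,d_2)$, the map $D\mapsto\cS[RDR]$ therefore converges to
\[
\Lambda=\begin{pmatrix}a&\kappa\\ \gamma&a\end{pmatrix},
\qquad\text{whose eigenvalues are }a\pm\sqrt{\gamma\kappa}.
\]
Differentiating $\Phi$ gives
\[
\Phi'(w)=b^2-2wb\gamma-\sigma^2(1-c)\gamma=(1-a)^2-\gamma\kappa .
\]
So $\Phi'(w)>0$ means $|1-a|>\sqrt{\gamma\kappa}$. On the other hand, $b>0$
gives $1-a=b-w\gamma>-|w|\gamma\ge-\sqrt{\gamma\kappa}$. Hence
$1-a>\sqrt{\gamma\kappa}$: both eigenvalues of $\Lambda$ are smaller than $1$.
Thus $I-s^2\Lambda$ is invertible for all $s\in[0,1]$, and \eqref{stab} holds
for large $N$ by compactness.

The same list of eigenvalues gives the limit of $T$. With
$\widetilde\Sigma=A+Y$, we get
\begin{equation}\label{K1}
K_1=\begin{pmatrix}u_NI_n-tP_l&-\widetilde\Sigma\\
-\widetilde\Sigma^*&v_NI_N\end{pmatrix},\qquad
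u_N\to wb+\sigma^2(1-c),\quad v_N\to b>0 .
\end{equation}
In particular $u_Nv_N\to\Phi(w)$. The Schur complement of the block $v_NI_N$ is
\[
v_N^{-1}\bigl(u_Nv_NI_n-\widetilde\Sigma\widetilde\Sigma^*-tv_NP_l\bigr).
\]
By Proposition~\ref{inertia}, almost surely for all large $N$, the matrix
$\widetilde\Sigma\widetilde\Sigma^*+tv_NP_l$ has exactly $m_N$ eigenvalues
greater than $u_Nv_N$.

The case where $t=0$ and $w$ is large, so that $m_N=0$, shows that
$\|\widetilde\Sigma\|$ is almost surely bounded. By Lemma~\ref{trunc} it follows
that $\|M_N-\widetilde\Sigma\widetilde\Sigma^*\|\to0$. Weyl's inequality
completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{smain}

Write $\theta=\theta_j$ and $k=k_j$. We use Proposition~\ref{sep} for countably
many values of its parameters, and work on an event of probability one where it
holds for all of them.

\medskip\noindent{\bf The eigenvalues.} Take $t=0$ and $w=\theta\pm\epsilon$,
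with $\epsilon>0$ small. For large $N$, the count $m_N$ is $m$ for the sign $+$
and $m+k$ for the sign $-$. Hence
\begin{align*}
\limsup\lambda_{m+1}(M_N)&\le\Phi(\theta+\epsilon)\le\liminf\lambda_m(M_N),\\
\limsup\lambda_{m+k+1}(M_N)&\le\Phi(\theta-\epsilon)
\le\liminf\lambda_{m+k}(M_N).
\end{align*}
Letting $\epsilon\to0$ shows that $\lambda_{m+q}(M_N)\to\rho$ for $1\le q\le k$.
Keeping one $\epsilon$ fixed and using $\Phi'(\theta)>0$, we find $\delta>0$
such that, for large $N$,
\begin{equation}\label{gap}
\lambda_m(M_N)\ge\rho+\delta,\qquad\lambda_{m+k+1}(M_N)\le\rho-\delta .
\end{equation}

\noindent{\bf The eigenvectors.} Fix $l$. Let $V$ be the span of the
eigenvectors of these $k$ outliers, and let $\pi_1\ge\dots\ge\pi_k$ be the
eigenvalues of the compression of $P_l$ to $V$. Every unit vector $\xi\in V$
satisfies $\pi_k\le\|P_l\xi\|_2^2\le\pi_1$. For small $t>0$, set
\[
w_\pm=\theta+t\delta_{jl}\pm t^2,\qquad h_\pm=t\,b(w_\pm)>0 .
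\]
For large $N$, the matrix $A_NA_N^*+tP_l$ has $m$ eigenvalues above $w_+$ and
$m+k$ above $w_-$. Proposition~\ref{sep} gives
\[
\limsup\lambda_{m+1}(M_N+h_+P_l)\le\Phi(w_+),\qquad
\liminf\lambda_{m+k}(M_N+h_-P_l)\ge\Phi(w_-).
\]
By \eqref{gap} and Lemma~\ref{pert}, these two eigenvalues are
$\rho+h_+\pi_1$ and $\rho+h_-\pi_k$, up to errors of at most
$2h_\pm^2/\delta+o(1)$. Therefore
\[
\frac{\Phi(w_-)-\rho}{h_-}-\frac{2h_-}\delta\le\liminf\pi_k
\le\limsup\pi_1\le\frac{\Phi(w_+)-\rho}{h_+}+\frac{2h_+}\delta .
\]
As $t\to0$, both bounds tend to $\delta_{jl}\Phi'(\theta)/b(\theta)$. This
proves (i) and (ii), with the first expression in \eqref{tau}.

\medskip\noindent{\bf The second expression for $\tau(\theta_j)$.} This
deterministic identity is known from \cite{Cap14}, and it also follows from the
above. We may assume the entries Gaussian, so that \cite{DS} applies. By
\eqref{gap}, $\mu$ has no mass near $\rho$. Take $t=0$ and $w\ne\theta$ close to
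$\theta$. Then $\Phi(w)$ stays at a positive distance from the spectrum of
$M_N$. By \eqref{K1}, $K_1^{-1}$ is bounded, and its upper left block is
$b(w)(\Phi(w)I_n-M_N)^{-1}+o(1)$. Moreover $\|G-K_1^{-1}\|=O(\eta)$ at $s=1$, so
Lemma~\ref{avg} yields $\cS[K_1^{-1}]-\cS[R]\to0$ almost surely. Comparing the
traces of the upper left blocks of $K_1^{-1}$ and $R$, we get
$b(w)g_\mu(\Phi(w))=g_\nu(w)$. Consequently
\[
1-\sigma^2cg_\mu(\Phi(w))=\frac1{b(w)},\qquad\omega(\Phi(w))=w .
\]
Both identities extend to $w=\theta$ by continuity, and the second gives
$\omega'(\rho)=1/\Phi'(\theta)$. This proves \eqref{tau}. \qed

\appendix
\section{Appendix: two technical lemmas}

\begin{lemma}\label{trunc}
There are $n\times N$ matrices $Y$ with independent centered entries satisfying
\eqref{mom}, such that $\|\sigma X_N/\sqrt N-Y\|\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $\widehat X_{ij}=X_{ij}\mathbf 1_{|X_{ij}|>N^{2/5}}$ and
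$Y=\sigma N^{-1/2}(X_N-\widehat X+\E\widehat X)$. By \eqref{third},
\[
\PP(\widehat X_{ij}\ne0)\le CN^{-6/5},\qquad
\E|\widehat X_{ij}|\le CN^{-4/5},\qquad
\E|\widehat X_{ij}|^2\le CN^{-2/5}.
\]
Together with \eqref{third}, $\E|X_{ij}|^2=1$ and $\E X_{ij}^2=0$, this gives
\eqref{mom}. It also gives $\|\E\widehat X\|\le CN^{1/5}$.

The probability that some row or column of $\widehat X$ has at least $11$
nonzero entries is at most $2N(CN^{-1/5})^{11}$, which is summable. A matrix
with at most $10$ nonzero entries in each row and column has norm at most $10$
times its largest entry. So, almost surely for large $N$,
$\|\widehat X\|\le10\max_{i,j\le N}|X_{ij}|$. This maximum is almost surely
$o(\sqrt N)$: for each $\epsilon>0$, by \eqref{dom} and $\E|Z|^4<\infty$,
\[
\sum_{r\ge r_0}\PP\Bigl(\max_{i,j\le2^r}|X_{ij}|>\epsilon2^{r/2}\Bigr)
\le K\sum_{r\ge r_0}4^r\,\PP\bigl(|Z|^4>\epsilon^44^r\bigr)<\infty
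\]
when $r_0$ is large enough.
\end{proof}

The second lemma is the usual first order perturbation formula for a cluster of
eigenvalues, with an error that does not depend on the dimension.

\begin{lemma}\label{pert}
Let $M$ be Hermitian, $P$ an orthogonal projection, $\delta>0$ and
$\epsilon,h\in[0,\delta/8]$. Assume that $\lambda_m(M)\ge\rho+\delta$, that
$\lambda_{m+k+1}(M)\le\rho-\delta$, and that
$|\lambda_{m+q}(M)-\rho|\le\epsilon$ for $1\le q\le k$. Let $V$ be the span of
the eigenvectors of these $k$ eigenvalues, and $\pi_1\ge\dots\ge\pi_k$ the
eigenvalues of the compression $P_V$ of $P$ to $V$. Then
\[
|\lambda_{m+q}(M+hP)-\rho-h\pi_q|\le\epsilon+2h^2/\delta,\qquad1\le q\le k .
\]
\end{lemma}

\begin{proof}
For $x\in V$ and $y\in V^\perp$ we have
$2h|\langle Px,y\rangle|\le\frac{2h^2}\delta\|x\|_2^2+\frac\delta2\|y\|_2^2$.
Hence $M_-\le M+hP\le M_+$, where
\[
M_\pm=\bigl(\rho+hP_V\pm(\epsilon+2h^2/\delta)\bigr)\oplus
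\bigl(M_{V^\perp}+hP_{V^\perp}\pm\delta/2\bigr).
\]
The eigenvalues of the first block are at distance less than $3\delta/8$ from
$\rho$. The second block has $m$ eigenvalues at least $\rho+\delta/2$, and its
other eigenvalues are at most $\rho-3\delta/8$. So
$\lambda_{m+q}(M_\pm)=\rho+h\pi_q\pm(\epsilon+2h^2/\delta)$, and the result
follows from the monotonicity of eigenvalues.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEKS} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder.
Correlated random matrices: band rigidity and edge universality.
{\em Ann. Probab.} 48, 2020. arXiv:1804.07744.

\bibitem{BS99} Z.~D. Bai and J.~W. Silverstein.
Exact separation of eigenvalues of large dimensional sample covariance matrices.
{\em Ann. Probab.} 27:1536--1555, 1999.

\bibitem{BS12} Z.~D. Bai and J.~W. Silverstein.
No eigenvalues outside the support of the limiting spectral distribution of
information-plus-noise type matrices.
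{\em Random Matrices Theory Appl.} 1:1150004, 2012.

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel.
Matrix concentration inequalities and free probability.
{\em Invent. Math.} 234:419--487, 2023.

\bibitem{BCSvH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel.
Matrix concentration inequalities and free probability II. Two-sided bounds and
applications. arXiv:2406.11453.

\bibitem{BC} S.~T. Belinschi and M.~Capitaine.
Spectral properties of polynomials in independent Wigner and deterministic
matrices. {\em J. Funct. Anal.} 273, 2017. arXiv:1611.07440.

\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi.
The singular values and vectors of low rank perturbations of large rectangular
random matrices. {\em J. Multivariate Anal.} 111:120--135, 2012.

\bibitem{BvH} T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
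{\em Geom. Funct. Anal.} 34, 2024. arXiv:2201.05142.

\bibitem{Cap14} M.~Capitaine.
Exact separation phenomenon for the eigenvalues of large Information-Plus-Noise
type matrices. Application to spiked models.
{\em Indiana Univ. Math. J.} 63:1875--1910, 2014.

\bibitem{Cap17} M.~Capitaine.
Limiting eigenvectors of outliers for spiked Information-Plus-Noise type
matrices. arXiv:1701.08069, 2017.

\bibitem{DS} R.~B. Dozier and J.~W. Silverstein.
On the empirical distribution of eigenvalues of large dimensional
information-plus-noise type matrices.
{\em J. Multivariate Anal.} 98:678--694, 2007.

\bibitem{HX} J.~Huang and S.~Xu.
Support of Dyson Brownian motion. arXiv:2609.01770, 2026.

\bibitem{KKP} A.~M. Khorunzhy, B.~A. Khoruzhenko and L.~A. Pastur.
Asymptotic properties of large random matrices with independent entries.
{\em J. Math. Phys.} 37:5033--5060, 1996.

\bibitem{LV} P.~Loubaton and P.~Vallet.
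Almost sure localization of the eigenvalues in a Gaussian information plus noise
model. Application to the spiked models.
{\em Electron. J. Probab.} 16:1934--1959, 2011.

\bibitem{McD} C.~McDiarmid.
On the method of bounded differences. In {\em Surveys in Combinatorics},
London Math. Soc. Lecture Note Ser. 141, 148--188, 1989.

\bibitem{Paul} D.~Paul.
Asymptotics of sample eigenstructure for a large dimensional spiked covariance
model. {\em Statist. Sinica} 17:1617--1642, 2007.

\bibitem{vSW} P.~von Soosten and S.~Warzel.
Random characteristics for Wigner matrices.
{\em Electron. Commun. Probab.} 24, 2019. arXiv:1906.10677.

\end{thebibliography}
\end{document}
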